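\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\La}{\Lambda}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Rich}{\mathcal{R}^{\circ}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\val}{val}

\title{Richardson Links and Minimal Braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We destabilize the Legendrian link of an arbitrary open Richardson variety of type $A$, presenting it as the $(-1)$-closure of a positive braid on an explicit number of strands. For a positroid in $\Gr(k,n)$, this number counts the valleys of its permutation. It is at most $\min(k,n-k)$ and can be far smaller. We prove that our braids have the least possible number of strands for all weak order intervals, including all skew shapes, and for all double Bruhat cells. In particular, we compute the braid index of the closure of any product of two positive permutation braids.
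\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is concerned with the number of strands needed to present a Richardson link. Two permutations $u\le w$ in $S_n$ determine an open Richardson variety $\Rich(u,w)$ and a Legendrian link $\La(u,w)\subseteq(\R^3,\xi_{st})$, defined by a braid on $n$ strands. The main theorem of Casals, Gorsky, Gorsky and Simental in \cite{CGGS} treats the case in which $w$ is $k$-Grassmannian, so that $\Rich(u,w)$ is a positroid variety. It states that $\La(u,w)$ is Legendrian isotopic, up to unlinked unknots, to the links of three braids on $k$ strands: the juggling, matrix and Le braids.

We improve this theorem in three ways. First, we remove the hypothesis on $w$. Second, for positroids we lower the number of strands from $k$ to a number of valleys. Third, we show for two large families that no further reduction is possible, even smoothly. We do not determine the minimal number of strands for every pair $(u,w)$; that problem is discussed in Section \ref{sec:final}.

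\subsection{Scientific Context}

Write $\La_\eta$ for the Legendrian $(-1)$-closure of a positive braid word $\eta$, and $X(\beta)=X(\beta;w_0)$ for the braid variety of $\beta$. For any $u\le w$ we set
\[
\La(u,w):=\La_{\Delta_n\beta(u^{-1}w_0)\beta(w^*)}.
\]
By \cite[Corollary 4.6]{CGGS}, $\Rich(u,w)\cong X(\beta(u^{-1}w_0)\beta(w^*))$. A $k$-bounded affine permutation $f$ of size $n$ has a juggling braid $J_k(f)$, a link $\La(f):=\La_{\Delta_kJ_k(f)}$ and an open positroid variety $\Pi_f\subseteq\Gr(k,n)$. If $f$ has no fixed points, then $\Pi_f\cong X(J_k(f))\times(\C^*)^{n-k}$ by \cite[Theorem 1.3]{CGGS}.

One case of our results is classical in the smooth category. If $u=\id$ and $w$ is Grassmannian, then $\La(u,w)$ is a Lorenz link. Birman and Williams \cite{BW} present it by a braid with as many strands as its trip number, and Franks and Williams \cite{FW} prove that this braid is minimal. Their tool is the Morton--Franks--Williams inequality \cite{FW,Mo},
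\begin{equation}\label{eq:MFW}
b(L)\ \ge\ 1+\tfrac12\operatorname{span}_vP_L(v,z),
\end{equation}
where $b(L)$ is the braid index and $P_L$ is the HOMFLY polynomial. Gonz\'alez-Meneses and Manch\'on \cite{GM} characterize the positive braids for which the right-hand side of \eqref{eq:MFW} equals the number of strands. We know of no earlier formula for the braid index of the closure of a general permutation braid.

We work with conormal lifts of plane curves, as in \cite{STWZ}. Sliding apart the arcs of opposite direction is used for plabic fences and grid plabic graphs in \cite{CL,CW}, and our moves on curves have smooth antecedents in the theory of divides \cite{CP,GI}. The inscribed polygon of Section \ref{sec:positroid} appears as a smooth link diagram in \cite{GL}. Our lower bound uses the cyclic shifts of \cite{GP} and the positivity of skein resolutions of positive braids, cf.~\cite{FW,GM,Ito}.

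\subsection{Main Results}

Let $\pi\in S_n$ and let $\prec$ be a total order on $[n]$. A \emph{valley} of $\pi$ is an element $i$ such that $i\preceq\pi(i)$ and $i\preceq\pi^{-1}(i)$; fixed points are valleys. We denote the number of valleys by $\val_\prec(\pi)$, and by $\val(\pi)$ for the usual order.

Given $u,w\in S_n$, we say that $a\in[n]$ is \emph{free} if at least one of the following holds:
\begin{itemize}
\item[(F1)] $u(j)<a$ for every $j\le w^{-1}(a)$ such that $w(j)\le a$;
\item[(F2)] $w(j)<a$ for every $j\ge u^{-1}(a)$ such that $u(j)\le a$.
\end{itemize}
Let $r(u,w)$ be the number of elements of $[n]$ that are not free. Section \ref{sec:richardson} proves our first result.

\begin{thm}\label{thm:1}
Let $u\le w$ be arbitrary permutations in $S_n$ and $r=r(u,w)$. There is a positive braid word $\beta$ on $r$ strands such that $\La(u,w)$ is Legendrian isotopic to $\La_{\Delta_r\beta}$ and
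\[
\Rich(u,w)\cong X(\beta)\times(\C^*)^{n-r}.
\]
In addition, the following hold:
\begin{itemize}
\item[(i)] If $w(k+1)<\cdots<w(n)$, then $\La(u,w)$ has such a presentation on at most $k$ strands, up to unlinked max-tb unknots.
\item[(ii)] If $w$ is Grassmannian, or if $\ell(w)=\ell(wu^{-1})+\ell(u)$, then $r=\val(wu^{-1})$.\hfill$\Box$
\end{itemize}
\end{thm}

\noindent Part (i) extends the reduction to $k$ strands in \cite{CGGS} from $\Gr(k,n)$ to the projected Richardson varieties of any partial flag variety whose largest subspace has dimension $k$.

For positroids there is more freedom. A \emph{sweep} is a total order on $[n]$ whose initial segments are all cyclic intervals. Fixed points modulo $n$ contribute only unlinked unknots, so we discard them. Section \ref{sec:positroid} proves our second result.

\begin{thm}\label{thm:2}
Let $f$ be a $k$-bounded affine permutation of size $n$ whose reduction $\pi\in S_n$ has no fixed points. Let $\prec$ be any sweep and $p=\val_\prec(\pi)$. Then $p\le\min(k,n-k)$, and there is a positive braid word $\beta$ on $p$ strands such that $\La(f)$ is Legendrian isotopic to $\La_{\Delta_p\beta}$ and $\Pi_f\cong X(\beta)\times(\C^*)^{n-p}$.\hfill$\Box$
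\end{thm}

The third result concerns optimality. For $g,h\in S_m$, let $G(g,h)$ be the $2$-regular multigraph with vertices $A_1,\ldots,A_m,B_1,\ldots,B_m$ in which $A_i$ is joined to $B_{g(i)}$ and to $B_{h(i)}$. A \emph{shuffle} is a total order on the vertices with $A_1\prec\cdots\prec A_m$ and $B_1\prec\cdots\prec B_m$. Its valleys are the vertices that precede both of their neighbors. Let $\nu(g,h)$ be the least number of valleys of a shuffle.

\begin{thm}\label{thm:3}
Let $g,h\in S_m$, let $\nu=\nu(g,h)$, and let $L$ be the closure of $\beta(h^{-1})\beta(g)$. Then:
\begin{itemize}
\item[(i)] The Legendrian representative $\La_{\Delta_m^2\beta(h^{-1})\beta(g)}$ of $L$ is a positroid link of $\Gr(m,2m)$. It is Legendrian isotopic to $\La_{\Delta_\nu\beta}$ for a positive braid word $\beta$ on $\nu$ strands.
\item[(ii)] The braid index of $L$ is $\nu$, and equality holds in \eqref{eq:MFW}.
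\item[(iii)] $\nu(g,\id)=\val(g)$. Thus the closure of $\beta(g)$ has braid index $\val(g)$.\hfill$\Box$
\end{itemize}
\end{thm}

\noindent Theorem \ref{thm:3} is proven in Section \ref{sec:minimal}. The positroids in Part (i) are those of the double Bruhat cells of $\GL_m$. The restriction to two factors in Part (ii) is necessary: the word $(\sigma_2\sigma_1\sigma_3\sigma_2)^3\sigma_1$ is a product of three permutation braids, and \eqref{eq:MFW} is strict for its closure \cite{MS}.

\begin{cor}\label{cor:weak}
If $\ell(w)=\ell(wu^{-1})+\ell(u)$, for instance if $u=\id$, then $r(u,w)$ is the braid index of $\La(u,w)$.

In particular, let $u$ and $w$ be the $k$-Grassmannian permutations of partitions $\mu\subseteq\lambda$, where $\lambda/\mu$ meets every row and column of the $k\times(n-k)$ rectangle. If $c_1,\ldots,c_{n-1}$ are the lengths of the diagonals of $\lambda/\mu$ and $c_0=0$, then the braid index is $\#\{i:c_i>c_{i-1}\}$.\hfill$\Box$
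\end{cor}

\noindent For $\mu=\emptyset$ this number is the side of the Durfee square, and we obtain a Legendrian version of the theorem on Lorenz links. For example, $\lambda=(m,m,2^{m-2})$ has $k=n-k=m$, whereas our braid has two strands.\\

\noindent{\bf Notational Conventions}: We follow \cite{CGGS}. The positive reduced lift of a permutation $w$ is $\beta(w)$, the half twist is $\Delta_n=\beta(w_0)$, and $*$ denotes conjugation by $w_0$ or by $\Delta_n$. In a product of braids, the rightmost factor is traversed first. The link $\La_\eta$ is the satellite of the front of $\eta$ in $J^1S^1$ along the max-tb unknot, and its smooth type is the closure of $\Delta^{-2}\eta$. Links are considered up to reversing all orientations at once.

The Legendrian type of $\La_\eta$ is unchanged by braid moves and cyclic rotations of $\eta$. It is also unchanged by reading $\eta$ backwards, which rotates the link about the $z$-axis. Since $\Delta\beta=\beta^*\Delta$, the links $\La_{\Delta\beta}$ and $\La_{\Delta\beta^*}$ are Legendrian isotopic. Thus, for words containing a half twist, neither the direction of reading nor the direction in which strands are numbered matters.

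\section{Legendrian Links and Plane Curves}\label{sec:curves}

This section sets up the two geometric tools of the article: a destabilization move, Lemma \ref{lem:curl}, and a procedure that turns a plane curve into a braid, Proposition \ref{prop:braiding}.

\subsection{Legendrian lifts}

By a \emph{curve} we mean an immersion of finitely many oriented circles in $\R^2$ without direct self-tangencies, i.e.~no two branches pass through a point in the same direction. Corners of polygonal curves are understood to be rounded. A regular homotopy through curves is said to be \emph{safe}. The conormals pointing to the right of a curve form a Legendrian link in the cosphere bundle $(T^\infty\R^2,\ker(p\,dq))$, and a safe homotopy lifts to a Legendrian isotopy.

After a translation, a curve lies in $H=\{q_2>0\}$. Given $(q,p)\in T^\infty H$, let $(x,t)$ be the point of the circle $x^2+t^2=q_2$ such that $(2x,3t)$ is a positive multiple of $p$. Set
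\[
\Phi(q,p)=(x,y,z):=(x,\ q_1-3xt,\ t^3+q_1x).
\]
Then $dz-y\,dx=x\,dq_1+\frac32t\,dq_2$, and $\Phi$ is injective because $z-xy=t^3+3x^2t$ increases with $t$. Hence $\Phi$ is a contact embedding into $(\R^3,\xi_{st})$. Its image misses the origin. The fiber over $(0,1)$ is sent to the max-tb unknot with front $z=\pm(1-x^2)^{3/2}$. We denote by $\La(\gamma)\subseteq\R^3$ the image under $\Phi$ of the lift of a curve $\gamma$.

\begin{lemma}\label{lem:satellite}
The link $\La(\gamma)$ is Legendrian isotopic to $\La_\eta$ in each of the following cases:
\begin{itemize}
\item[(a)] $\gamma$ has positive curvature, and its tangent lines trace the closed diagram of the word $\eta$ in the cylinder of oriented lines.
\item[(b)] $\gamma$ winds counterclockwise about a point, transversely to the rays from that point, and its crossings spell the word $\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
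Shrink $\gamma$ into a small disk about $q_0=(0,1)$. The hodograph map
\[
(q,e^{i\theta})\longmapsto\bigl(\theta,\ \langle q-q_0,ie^{i\theta}\rangle,\ \langle q-q_0,e^{i\theta}\rangle\bigr)
\]
is a contactomorphism onto $J^1S^1$ sending the fiber over $q_0$ to the zero section. The front of the lift of $\gamma$ is then the family of tangent lines of $\gamma$. Thus $\La(\gamma)$ is the Legendrian satellite \cite{NT} of this front along the max-tb unknot, which proves (a). For (b), a planar isotopy gives $\gamma$ the polar equation $\rho=\rho_0(1+\epsilon F(\theta))$ about $q_0$, where the graph of the multivalued function $F$ is the diagram of $\eta$. The front is then the graph of $\rho_0(1+\epsilon F+O(\epsilon^2))$, and (a) applies for small $\epsilon$.
\end{proof}

\subsection{Exterior curls}

An \emph{exterior curl} is a small loop with one crossing that is inserted into a curve and lies in the unbounded region of its complement.

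\begin{lemma}\label{lem:curl}
If $\gamma'$ is obtained from $\gamma$ by inserting an exterior curl, then $\La(\gamma')$ and $\La(\gamma)$ are Legendrian isotopic in $(\R^3,\xi_{st})$.
\end{lemma}

\begin{proof}
Pull the point of insertion down through the unbounded region by a planar isotopy. We may then assume that $\gamma$ and $\gamma'$ agree in $\{q_2\ge1\}$, and that each meets $\{q_2<1\}$ in a single arc
\[
s\longmapsto(\delta\varphi(s),\ \tau+s^2).
\]
For $\gamma$ we take $\varphi(s)=s$. For $\gamma'$ we take an odd function with $\varphi'(0)<0$, one positive zero, and $\varphi(s)=s$ for $|s|\ge\epsilon$. We can choose $\epsilon,\tau>0$, and afterwards $\delta>0$, as small as we like, while the rest of the curve stays in a fixed compact subset of $\{q_2\ge1\}$.

Along the lift of either arc we have, up to a common sign,
\[
x(s)=\sqrt{\tau+s^2}\cdot\frac{3s}{\sqrt{9s^2+\delta^2\varphi'(s)^2}}.
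\]
This function has positive derivative for small $\delta$. Indeed, $s/|\varphi'(s)|$ has positive derivative on a neighborhood of $0$ that does not depend on $\delta$. There the second factor has positive derivative and the sign of $s$, so $x'>0$. Outside that neighborhood, $x(s)$ tends to $\operatorname{sign}(s)\sqrt{\tau+s^2}$ in the $C^1$ topology as $\delta\to0$.

The two lifts are therefore the $1$-jets of functions $z_0(x)$ and $z_1(x)$, which agree outside the interval $x([-\epsilon,\epsilon])$. Over this interval, both lifts lie in a ball about the origin whose radius tends to zero with $\epsilon,\tau,\delta$. Since $\Phi$ misses the origin, we may assume that this ball is disjoint from the lift of $\gamma\cap\{q_2\ge1\}$. The $1$-jets of the convex combinations of $z_0$ and $z_1$ give the required isotopy.
\end{proof}

\subsection{From curves to braids}

Half twists will arise from the following configuration.

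\begin{lemma}\label{lem:delta}
Let $L_1,\ldots,L_p,R_1,\ldots,R_p$ be horizontal segments, listed from top to bottom, whose left endpoints lie on one vertical line. Suppose that the right endpoints of $R_j$ and $L_j$ are joined by a vertical segment at abscissa $d_j$, and that the $d_j$ are distinct. Then the crossings of the $p$ resulting arcs spell $\Delta_p$.
\end{lemma}

\begin{proof}
Let $i<j$. If $d_i<d_j$, the two arcs meet only where the $i$th vertical crosses $L_j$. Otherwise they meet only where the $j$th vertical crosses $R_i$. So any two arcs cross exactly once.
\end{proof}

\begin{definition}
A curve is \emph{coherent} if it has finitely many vertical tangencies, which may be points or segments, these have distinct abscissas, and each is of one of two kinds:
\begin{itemize}
\item[-] a \emph{left end}: a local minimum of $q_1$ at which the curve points down;
\item[-] a \emph{right end}: a local maximum of $q_1$ at which the curve points up.
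\end{itemize}
The ends cut the curve into rightward and leftward arcs. A right end is \emph{visible} if, at its abscissa, its leftward arc is above all other leftward arcs or its rightward arc is below all other rightward arcs.\hfill$\Box$
\end{definition}

\begin{prop}\label{prop:braiding}
Let $\gamma$ be a coherent curve with $p$ right ends, all visible. Then $\gamma$ is safely homotopic to a curve as in Lemma \ref{lem:satellite}.(b) that spells $\Delta_p\beta$, for a positive word $\beta$ on $p$ strands.
\end{prop}

\begin{proof}
Translate all the leftward arcs upward, lengthening the ends accordingly. This is safe, since arcs of opposite kinds are never directly tangent and the ends have distinct abscissas. We may thus keep the leftward arcs far above the rightward arcs.

Fix a vertical line $V$ to the right of $\gamma$. We move the right ends across $V$ one at a time, starting with the rightmost. Suppose that the leftward arc of the current end is above the other leftward arcs. Slightly tilt the lower part of the end, so that it becomes part of the rightward arc and this arc finishes above all other rightward arcs. Now prolong both arcs to the right, each staying above all other arcs of its own kind. This drags the end past $V$; we stop before reaching the ends already moved. The only vertical segments met on the way point down, so the homotopy is safe. If instead the rightward arc is below the other rightward arcs, tilt the upper part of the end and prolong each arc below all other arcs of its kind.

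At each step, the new pair of arcs is placed on top of both families or at the bottom of both. So the two families cross $V$ in the same order, and the part of the curve to the right of $V$ spells $\Delta_p$ by Lemma \ref{lem:delta}. All left ends are now to the left of $V$, and all right ends are to its right. Once the two families are far enough apart, the curve winds $p$ times counterclockwise about a point of $V$ midway between them, transversely to the rays.
\end{proof}

\subsection{Braid varieties}

We pass from links to varieties as in \cite[Section 4.3.3]{CGGS}.

\begin{lemma}\label{lem:varieties}
Let $\La_{\Delta_n\beta}$ and $\La_{\Delta_r\beta'}$, with $r\le n$, be given by curves as in Lemma \ref{lem:satellite}. If these curves are related by safe homotopies and exterior curls, then $X(\beta)\cong X(\beta')\times(\C^*)^{n-r}$.
\end{lemma}

\begin{proof}
The fibers of $T^\infty H$ have rotation number zero in $\R^3$, so Maslov potentials can be computed from the projection to $H$. A curve has no cusps, so its lift carries the constant potential. This potential is preserved by safe homotopies. It is also preserved by the isotopy of Lemma \ref{lem:curl}, which fixes part of every component. For a closed braid, it gives degree zero to the crossings of the braid.

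With this grading and one marked point per strand, $X(\beta)$ is the spectrum of the degree zero homology of the commutative Legendrian contact dg-algebra of $\La_{\Delta_n\beta}$; see \cite[Section 5.1]{CN} and \cite[Section 4.3.3]{CGGS}. Placing several marked points on one component amounts to replacing the variable of that component by a product of invertible variables \cite[Section 2]{NR}. Hence $X(\beta)\cong Y\times(\C^*)^{n-c}$, where $c$ is the number of components and $Y$ is the spectrum obtained with one marked point per component. Since $Y$ is an invariant of the graded Legendrian link \cite{Ch}, we also have $X(\beta')\cong Y\times(\C^*)^{r-c}$.
\end{proof}

\section{Richardson Links and Destabilizations}\label{sec:richardson}

In this section we draw a curve for $\La(u,w)$ in which each free value gives an exterior curl, and deduce Theorem \ref{thm:1}.

\subsection{The Richardson curve}

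Let $d=(d_1,\ldots,d_n)$ be distinct non-integers with $d_j>\max(u(j),w(j))$. The curve $\gamma(d)$ consists of the following pieces, for $j,a\in[n]$:
\begin{itemize}
\item[-] the rightward segment $R_j=[u(j),d_j]\times\{-j\}$;
\item[-] the leftward segment $L_j=[w(j),d_j]\times\{n+1-j\}$;
\item[-] the upward segment from $R_j$ to $L_j$ at abscissa $d_j$;
\item[-] the downward segment from $L_{w^{-1}(a)}$ to $R_{u^{-1}(a)}$ at abscissa $a$.
\end{itemize}
It is coherent and has $n$ right ends.

\begin{lemma}\label{lem:richcurve}
For any such $d$, the link $\La(\gamma(d))$ is Legendrian isotopic to $\La(u,w)$.
\end{lemma}

\begin{proof}
Increasing all the $d_j$ at the same speed is a safe homotopy, because the upward segments never meet each other and the horizontal segments have distinct heights. So we may assume that $d_j>n+1$ for all $j$. Then $\gamma(d)$ winds counterclockwise about $(n+1,0)$.

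Number the strands from the outside. In the upper left quadrant, the $j$th strand moves to position $w(j)$. In the lower left quadrant, the strand in position $u(j)$ moves to position $n+1-j$. Two strands cross at most once in each of these quadrants, and the right half spells $\Delta_n$ by Lemma \ref{lem:delta}. The word is therefore $\Delta_n\beta(w_0u^{-1})\beta(w)$. Its image under $*$ is the word that defines $\La(u,w)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

We first choose $d$, then remove the curls, and finally prove Parts (i) and (ii).

\subsubsection{The choice of $d$}

For each free $a$, choose one of the conditions (F1), (F2) that it satisfies, and say accordingly that $a$ has type 1 or type 2. Set
\[
\begin{array}{lll}
i(a):=w^{-1}(a),&K(a):=\{j\le i(a):w(j)\le a\}&\text{in type 1},\\[2pt]
i(a):=u^{-1}(a),&K(a):=\{j\ge i(a):u(j)\le a\}&\text{in type 2}.
\end{array}
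\]
Every $j\in K(a)$ satisfies $\max(u(j),w(j))\le a$, with equality exactly for $j=i(a)$. We also put $K(n+1):=[n]$ and give $n+1$ type 1.

For $j\in[n]$, let $a(j)$ be the least $a$, free or equal to $n+1$, such that $j\in K(a)$. Note that $a(i(a))=a$ for each free $a$. Fix $0<\epsilon<1/8$ and set $d_{i(a)}:=a+\epsilon$ for each free $a$. For the remaining $j$, choose
\[
d_j\in\bigl(a(j)-\tfrac12,\ a(j)-\tfrac14\bigr)
\]
so that, among these indices with a given value of $a(j)$, the number $d_j$ increases with $j$ in type 1 and decreases with $j$ in type 2. Then $d_j>\max(u(j),w(j))$ for all $j$.

Suppose that $a=a(j)$ has type 1, and let $l<j$. Then $w(l)\ne a$. If $w(l)>a$, the segment $L_l$ lies in $\{q_1\ge a+1\}$. If $w(l)<a$, then $l\in K(a)$, so $a(l)\le a$ and $d_l<\min(d_j,a-\frac14)$. In both cases,
\begin{equation}\label{eq:clear}
L_l\ \text{ meets neither the line }\{q_1=d_j\}\text{ nor the strip }\{|q_1-a|\le2\epsilon\}.
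\end{equation}
If $a$ has type 2, the same argument proves \eqref{eq:clear} for the segments $R_l$ with $l>j$. In particular, every right end of $\gamma(d)$ is visible.

\subsubsection{Removing the curls}

Let $a$ be free of type 1 and let $i=i(a)$. The strip $\{|q_1-a|\le2\epsilon\}$ contains exactly two vertical segments: a downward one at $a$ and an upward one at $a+\epsilon$. They are joined by $L_i$, which is the highest part of the curve in the strip, by \eqref{eq:clear}.

Raise $L_i$ above the entire curve. Then move the upward segment to abscissa $a-\epsilon$, except for a short piece near its top. This shortens $R_i$, which is possible because $u(i)<a$. The homotopy is safe, as the two verticals have opposite directions. They now cross once near the top, where they form an exterior curl, and we delete this curl by Lemma \ref{lem:curl}.

What remains is an arc that leaves $R_i$, rises at $a-\epsilon$, turns right, descends at $a$ and continues along $R_{u^{-1}(a)}$. Tilting the two verticals slightly makes it part of a rightward arc. We have thus removed one left end and one right end. If $a$ has type 2, we make the same modification rotated by $180^\circ$, with $R_i$ in the role of $L_i$.

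The strips are disjoint and contain no other ends. After treating all the free values, we have a coherent curve with $r$ right ends. These are still visible, since nothing has changed near their abscissas. Proposition \ref{prop:braiding} and Lemmas \ref{lem:satellite}, \ref{lem:varieties} and \ref{lem:richcurve} now give the first assertion of Theorem \ref{thm:1}.

\subsubsection{Parts (i) and (ii)}

Suppose that $w(k+1)<\cdots<w(n)$. Since $u\le w$,
\begin{equation}\label{eq:tail}
\min\{u(j),\ldots,u(n)\}\ \ge\ \min\{w(j),\ldots,w(n)\}=w(j)\qquad\text{for all }j>k.
\end{equation}
Assume first that $u(j)=w(j)=a$ for some $j>k$, and take $d_j$ close to $a$. Then $R_j$ and $L_j$ are sides of a thin rectangle, which is a component of $\gamma(d)$. By \eqref{eq:tail}, the segments $R_l$ and $L_l$ with $l>j$ lie to its right. We can therefore lower $L_j$ safely, passing only rightward segments, until the rectangle is a small circle in the unbounded region. Moving this circle close to $q=0$ shows that its lift is an unlinked max-tb unknot. The rest of the curve is a Richardson curve for the pair in $S_{n-1}$ obtained by deleting the position $j$ and the value $a$, and this pair satisfies the same hypotheses.

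We may thus assume that $w(j)<u(j)$ for all $j>k$. Then $u(k+1),\ldots,u(n)$ all satisfy (F2), so $r\le k$. This proves Part (i).

For Part (ii), let $\pi=wu^{-1}$. Condition (F1) implies $\pi^{-1}(a)<a$ and condition (F2) implies $\pi(a)<a$, so a valley is never free. Conversely, suppose that $\pi^{-1}(a)<a$, that is, $u(i)<w(i)=a$ for $i=w^{-1}(a)$. Let $j<i$ satisfy $w(j)<a$.

If $w$ is $k$-Grassmannian, then $i\le k$ by \eqref{eq:tail}, and so $u(j)\le\max\{w(1),\ldots,w(j)\}=w(j)<a$. If $\ell(w)=\ell(\pi)+\ell(u)$, then every pair of positions inverted by $u$ is inverted by $w$, and so $u(j)<u(i)<a$. In both cases (F1) holds. Symmetrically, $\pi(a)<a$ implies (F2). Hence $r=\val(\pi)$.\hfill$\Box$

\begin{example}
In general $r(u,w)$ cannot be replaced by $\val(wu^{-1})$. For $u=[1,3,2,4]$ and $w=[4,2,3,1]$, only $4$ is free, so $r=3$, whereas $\val(wu^{-1})=2$. The link has two components with linking number $2$, and $tb=\ell(w)-\ell(u)-4=0$. The only two-strand $(-1)$-closure with $tb=0$ is a Hopf link, so three strands are needed.\hfill$\Box$
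\end{example}

\section{Positroid Links and Sweeps}\label{sec:positroid}

Let $f$ and $\pi$ be as in Theorem \ref{thm:2}. This section describes $\La(f)$ by an inscribed polygon, whose vertices can then be moved to suit any sweep.

\subsection{The positroid polygon}

Place the vertices $1,\ldots,n$ counterclockwise on a circle, and draw an edge from each $i$ to $\pi(i)$. We let each edge bulge very slightly to its right, which separates the two edges of a $2$-cycle.

At each vertex, the curve can pass from one edge to the next by turning left or by turning right. One choice rounds the corner, and the other differs from it by an exterior curl. Moving the vertices along the circle, in a fixed cyclic order, is a safe homotopy. By Lemma \ref{lem:curl}, all the resulting curves define one Legendrian link $\La(P_\pi)$ up to isotopy.

\begin{lemma}\label{lem:polygon}
The link $\La(P_\pi)$ is Legendrian isotopic to $\La(f)$.
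\end{lemma}

\begin{proof}
Put the vertex $i$ at angle $2\pi i/n$ on the unit circle, and turn left at every vertex. For real $a,b$ with $0\le b-a\le n$, let $(a,b)$ denote the oriented line from the point at angle $2\pi a/n$ to the point at angle $2\pi b/n$. Its coordinates in the cylinder of oriented lines are
\[
\theta=\frac{\pi(a+b)}{n},\qquad z=\cos\frac{\pi(b-a)}{n}.
\]
The edge that leaves $i$ spans the line $(i,f(i))$. As the curve turns at $i$, its tangent line rotates counterclockwise about that vertex. It moves from $(f^{-1}(i),i)$ to $(i,i)$ with $b$ fixed, and then from $(i,i)$ to $(i,f(i))$ with $a$ fixed.

These staircases, taken modulo $(n,n)$, form the diagram of the matrix braid of $f$ in \cite[Section 2.6]{CGGS}. A smoothing of the polygon with positive curvature merely rounds their corners. The matrix braid is equivalent to $\Delta_kJ_k(f)$ by \cite[Theorem 1.1.(iii)]{CGGS}, so Lemma \ref{lem:satellite}.(a) concludes the proof.
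\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

Since the initial segments of $\prec$ are cyclic intervals, we can place the vertices on the circle so that their abscissas increase along $\prec$. Turn left at the $p$ valleys and at the $p$ peaks, i.e.~at the vertices that precede or follow both neighbors. Round all the other corners; near them, $q_1$ is monotone along the curve.

The result is a coherent curve with one right end at each peak. If a peak is on the upper semicircle, its leftward arc is above all other leftward arcs. If it is on the lower semicircle, its rightward arc is below all other rightward arcs. So every right end is visible, and Proposition \ref{prop:braiding} and Lemma \ref{lem:polygon} give the Legendrian isotopy.

To bound $p$, return to straight edges. By the proof of Lemma \ref{lem:polygon}, turning left at every vertex makes the tangent direction rotate monotonically through
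\[
\frac1{2n}\sum_{i=1}^n\bigl(f(i)-f^{-1}(i)\bigr)=k
\]
full turns. It then points down at each valley, so $p\le k$. Turning right at every vertex gives $n-k$ full turns in the opposite sense, and the tangent points up at each valley. So $p\le n-k$. Finally, Lemma \ref{lem:varieties} gives $X(J_k(f))\cong X(\beta)\times(\C^*)^{k-p}$, and the description of $\Pi_f$ follows.\hfill$\Box$

\section{Minimal Braids and the HOMFLY Polynomial}\label{sec:minimal}

This section proves Theorem \ref{thm:3} and Corollary \ref{cor:weak}. The main point is Proposition \ref{prop:recursion}, which shows that $\nu$ is compatible with the skein relation.

\subsection{Proof of Theorem \ref{thm:3}, Parts (i) and (iii)}

Place $A_1,\ldots,A_m,B_m,\ldots,B_1$ counterclockwise on a circle, and set $\pi(A_i)=B_{g(i)}$ and $\pi(B_{h(i)})=A_i$. This permutation defines a positroid in $\Gr(m,2m)$, and every shuffle is a sweep.

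Move the $A_i$ close to the leftmost point of the circle and the $B_i$ close to the rightmost point, and turn left everywhere. The rightward and leftward arcs form reduced wiring diagrams of $g$ and $h^{-1}$. Translate the leftward arcs upward. By Lemma \ref{lem:delta}, a half twist appears on each side, and the curve spells
\[
\Delta_m\beta(h^{-1})\Delta_m\beta(g^*)=\Delta_m\beta(h^{-1})\beta(g)\Delta_m.
\]
Part (i) now follows from Lemma \ref{lem:polygon} and Theorem \ref{thm:2}.

For Part (iii), a cycle of $G(g,\id)$ reads $A_i,B_{g(i)},A_{g(i)},\ldots$. Deleting terms from a cyclic sequence does not increase its number of local minima. Deleting all the $B_j$ thus shows that $\nu(g,\id)\ge\val(g)$. Conversely, order the pairs $\{A_i,B_i\}$ by $i$, and put $B_i$ before $A_i$ exactly when $g^{-1}(i)<i$. Then no $B_i$ is a valley, and $A_i$ is a valley exactly when $i$ is a valley of $g$.\hfill$\Box$

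\subsection{Optimal shuffles}

Fix $i\in[m-1]$ and let $s=s_i$. A shuffle of $G(g,h)$ is \emph{optimal} if it has $\nu(g,h)$ valleys, and \emph{tight} if $A_i$ and $A_{i+1}$ are consecutive. Exchanging the names of these two vertices shows that
\begin{equation}\label{eq:tight}
\nu(gs,hs)\le\nu(g,h)\quad\text{if }G(g,h)\text{ has a tight optimal shuffle.}
\end{equation}

\begin{lemma}\label{lem:tight}
Suppose that $G(g,h)$ has no tight optimal shuffle. Then it has an optimal shuffle of the form
\[
U\,A_i\,B_c\cdots B_d\,A_{i+1}\,V,\qquad c=\max(g(i),h(i))\le d=\min(g(i+1),h(i+1)),
\]
in which $A_i$ and $B_d$ each have an earlier neighbor. In particular, $gs>g$ and $hs>h$.
\end{lemma}

\begin{proof}
Consider the exchange of two consecutive vertices $P\prec Q$, one from each side of the graph. It does not change the number of valleys unless $P$ and $Q$ are joined by exactly one edge. In that case, it increases the number only if the other neighbor of $P$ precedes them and the other neighbor of $Q$ follows them.

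Choose an optimal shuffle with as few vertices $B_c,\ldots,B_d$ as possible between $A_i$ and $A_{i+1}$. Exchanging $A_i$ with $B_c$ must increase the number of valleys. So $A_i$ is joined to $B_c$ and to an earlier vertex. Exchanging $B_d$ with $A_{i+1}$ must also increase it. So $A_{i+1}$ is joined to $B_d$ and to a later vertex, and $B_d$ has an earlier neighbor.
\end{proof}

\begin{prop}\label{prop:recursion}
Let $g,h\in S_m$ and let $s$ be a simple reflection.
\begin{itemize}
\item[(a)] If exactly one of $gs<g$ and $hs<h$ holds, then $\nu(g,h)=\nu(gs,hs)$.
\item[(b)] If both hold, then $\nu(g,h)\le\max\{\nu(gs,h),\nu(gs,hs)\}$.
\end{itemize}
The same statements hold for multiplication by $s$ on the left.
\end{prop}

\begin{proof}
Exchanging the two sides of the graph gives $\nu(g,h)=\nu(g^{-1},h^{-1})$, so it suffices to treat right multiplication. In Part (a), both $G(g,h)$ and $G(gs,hs)$ have tight optimal shuffles by Lemma \ref{lem:tight}, and \eqref{eq:tight} applies in both directions.

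For Part (b), write $a=g(i+1)<a'=g(i)$ and $b=h(i+1)<b'=h(i)$. The three graphs differ only in the neighbors of $A_i$ and $A_{i+1}$:
\[
\begin{array}{l|c|c}
&A_i&A_{i+1}\\\hline
G_0=G(gs,hs)&B_a,\ B_b&B_{a'},\ B_{b'}\\
G_1=G(gs,h)&B_a,\ B_{b'}&B_{a'},\ B_b\\
G_2=G(g,h)&B_{a'},\ B_{b'}&B_a,\ B_b
\end{array}
\]
Let $\nu_0,\nu_1,\nu_2$ be the corresponding minima. If $G_0$ has a tight optimal shuffle, then $\nu_2\le\nu_0$ by \eqref{eq:tight}. Otherwise, Lemma \ref{lem:tight} provides optimal shuffles
\[
S_0=U_0\,A_i\,B_c\cdots B_d\,A_{i+1}\,V_0\ \text{ of }G_0,\qquad S_1=U_1\,A_i\,A_{i+1}\,V_1\ \text{ of }G_1,
\]
where $c=\max(a,b)$ and $d=\min(a',b')$.

Let $t$ be the number of vertices $B_j$ in $U_1$, and regard $S_1$ as a shuffle of $G_2$. Only $A_i$ and $A_{i+1}$ can change their status. Writing $[\,\cdot\,]$ for the indicator of a condition, the number of valleys increases by
\[
\bigl([a'>t]-[a>t]\bigr)\bigl([b'>t]-[b>t]\bigr).
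\]
Hence $\nu_2\le\nu_1$ unless $c\le t<d$, which we now assume. Splice $S_0$ and $S_1$ into two shuffles of $G_2$:
\[
S'=U_0\,A_i\,A_{i+1}\,B_c\cdots B_t\,V_1,\qquad S''=U_1\,B_{t+1}\cdots B_d\,A_i\,A_{i+1}\,V_0.
\]
We count their valleys.
\begin{itemize}
\item[-] A vertex of $U_0,V_0,U_1$ or $V_1$ has the same predecessors as in the shuffle it came from, and these include both or neither of $A_i,A_{i+1}$. Its status is unchanged.
\item[-] A vertex $B_j$ with $c<j<d$ is joined to neither $A_i$ nor $A_{i+1}$. It has the same status as in $S_0$.
\item[-] The vertex $B_c$ is not a valley of $S'$, as it follows its neighbor $A_{i+1}$.
\item[-] The vertex $B_d$ has an earlier neighbor in $S_0$, which is not $A_i$ because $d>c$. This neighbor is some $A_l$ with $l<i$, so $B_d$ is not a valley of $S''$.
\item[-] In $S''$, both $A_i$ and $A_{i+1}$ have an earlier neighbor. In $S'$, the vertex $A_{i+1}$ has a neighbor in $U_0$, namely the earlier neighbor of $A_i$ in $G_0$.
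\end{itemize}
Thus the only possible new valley is $A_i$ in $S'$. Therefore $2\nu_2\le\nu_0+\nu_1+1$, and $\nu_2\le\max(\nu_0,\nu_1)$ since these numbers are integers.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}, Part (ii)}

Normalize the HOMFLY polynomial by $v^{-1}P_{L_+}-vP_{L_-}=zP_{L_0}$ and $P_{\mathrm{unknot}}=1$. For the closure $L$ of $\beta(h^{-1})\beta(g)$, set
\[
N:=\ell(g)+\ell(h),\qquad Q(g,h):=v^{m-1-N}P_L,\qquad D:=\frac{1-v^2}{z}.
\]

\begin{lemma}\label{lem:degree}
$Q(g,h)$ is a polynomial in $z$ and $D$ with nonnegative coefficients, and its degree in $D$ is at least $\nu(g,h)-1$.
\end{lemma}

\begin{proof}
We use induction on $N$. If $s$ is a right descent of exactly one of $g$ and $h$, we call the passage from $(g,h)$ to $(gs,hs)$ a \emph{transfer}, and similarly on the left. A transfer moves one crossing from one factor of the closed braid to the other. It preserves $N$ and $Q$, and it preserves $\nu$ by Proposition \ref{prop:recursion}.(a).

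If $s$ is a right descent of both $g$ and $h$, the closed braid contains the square of the corresponding generator. The skein relation gives
\[
Q(g,h)=z\,Q(gs,h)+Q(gs,hs).
\]
By induction there is no cancellation in this sum, and Proposition \ref{prop:recursion}.(b) proves the lemma for $(g,h)$. A common left descent is treated in the same way. We may therefore assume that no pair obtained from $(g,h)$ by transfers has a common descent on either side.

Transfers then reduce $h$ to $\id$. If $s$ is a left descent of $g$, we have transfers
\[
(g,\id)\longrightarrow(sg,s)\longrightarrow(sgs,\id),
\]
and similarly if $s$ is a right descent. If $s$ is neither and $\ell(sgs)\le\ell(g)$, then $sgs=g$. By \cite[Theorem 1.1]{GP}, there is a sequence of conjugations by simple reflections, none of which increases the length, from $g$ to an element of minimal length in its conjugacy class. So we may assume that $h=\id$ and that $g$ has minimal length.

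Let $c$ be the number of cycles of $g$. Then $g$ is a product of $m-c$ distinct simple reflections. Thus $L$ is the unlink with $c$ components, and $Q=D^{c-1}$. For each $i$, at most one $j\le i$ has $g(j)>i$, so each cycle has exactly one valley. By Part (iii), $\nu(g,\id)=c$.
\end{proof}

Let $e$ be the degree of $Q(g,h)$ in $D$. As a polynomial in $v$, it has degree $2e$. Its value at $v=0$ is obtained by setting $D=1/z$, and is nonzero because the coefficients are nonnegative. Hence $\operatorname{span}_vP_L=2e$. Lemma \ref{lem:degree}, the inequality \eqref{eq:MFW} and Part (i) now give
\[
\nu(g,h)\ \le\ e+1\ \le\ b(L)\ \le\ \nu(g,h).
\]
This proves Part (ii).\hfill$\Box$

\subsection{Proof of Corollary \ref{cor:weak}}

By the proof of Lemma \ref{lem:richcurve}, the smooth type of $\La(u,w)$ is the closure of $\beta(u)^{-1}\beta(w)$. Under the hypothesis, this braid is conjugate to $\beta(\pi)$, where $\pi=wu^{-1}$. Its closure has braid index $\val(\pi)$ by Theorem \ref{thm:3}, and $\val(\pi)=r(u,w)$ by Theorem \ref{thm:1}.(ii).

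The Grassmannian permutations of $\mu\subseteq\lambda$ satisfy the hypothesis, and $\pi$ has no fixed points when no row or column is empty. The row of $\lambda/\mu$ corresponding to $j\le k$ meets the diagonals $u(j),\ldots,w(j)-1$. Therefore $c_i=\#\{a\le i:\pi(a)>i\}$, and $c_i>c_{i-1}$ exactly when $i$ is a valley.\hfill$\Box$

\section{Concluding remarks on the minimal number of strands}\label{sec:final}

Outside the families of Theorem \ref{thm:3} and Corollary \ref{cor:weak}, our presentations need not be minimal. Consider $f=[2,5,4,7,6,9]$, for which $k=2$ and $\pi=(1\,2\,5\,6\,3\,4)$. In a sweep with one valley, every initial segment would be connected in this cycle. No cyclic interval of three elements is connected, so every sweep has two valleys. However, $\La(f)=\La_{\sigma_1^3}$ is an unknot.

We expect that the braid index is nevertheless always attained by a Legendrian presentation of the kind studied here.

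\begin{conj}
Let $u\le w$ in $S_n$, and let $b$ be the braid index of the smooth link underlying $\La(u,w)$. Then $\La(u,w)$ is Legendrian isotopic to $\La_{\Delta_b\beta}$ for some positive braid word $\beta$ on $b$ strands.
\end{conj}

We have proven this for weak order intervals and for double Bruhat cells. The general case remains open.

\end{document}
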